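# Profinite closures and automatic continuity for residually finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be an abstract homomorphism from a completely metrizable group, a locally compact group or the earring group to a group H. Let S be the intersection of the images of the identity neighbourhoods. For residually finite H of any cardinality, we determine exactly which finitely generated subgroups of H can lie in S. It follows that S is locally finite if H is torsion or smaller than the continuum. We also prove that all epimorphisms from completely metrizable groups onto a finitely generated residually finite group are continuous if and only if that group has no nontrivial finite normal subgroup. Finally, we extend the slenderness theorem of Conner, Corson and Kent to residually (nilpotent-by-finite exponent) groups.

## 1. Introduction

Write 𝔠 = 2^{ℵ₀}. The earring group ℍ consists of countable, linearly ordered words in letters e₀^{±1}, e₁^{±1}, …, with each letter used finitely often [CaC]. Its subgroup ℍ^s consists of the words using only letters of index at least s.

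Throughout, G is a completely metrizable group, a locally compact Hausdorff group, or ℍ. The first two are the *topological cases*. A *neighbourhood* is a neighbourhood of 1 in the topological cases, and one of the subgroups ℍ^s otherwise. For an abstract homomorphism φ: G → H put

$$S=S(\varphi)=\bigcap_{U}\varphi(U),$$

where U runs over all neighbourhoods. This is a subgroup of H. In the topological cases S is the image of the closure of ker φ. So S is normal in φ(G), and S = 1 exactly when ker φ is closed. If |H| < 𝔠, then S = φ(V) for some neighbourhood V (Lemma 2).

The group H is *cm-slender* if every homomorphism from a completely metrizable group to H kills a neighbourhood. It is *n-slender* if the same holds for ℍ. It is *ui* if it is a quotient of a nonprincipal ultraproduct of groups indexed by ℕ.

### Previous results

The best known results for residually finite targets are due to Conner, Corson and Kent [CCK]. Suppose that |H| < 𝔠 and H is residually of finite exponent. They prove that every abelian subgroup of S has finite exponent, so S is torsion. Hence H is cm-slender and n-slender if it is torsion-free. They also deduce that countable weakly branch groups, such as Grigorchuk's group, are not ui. Their method needs commuting elements of unbounded order. (Their statements for locally *countably* compact domains need a correction; see Section 7.)

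Related results are the following.

- Corson [C] proved that kernels are closed for ℵ₁-free targets.
- Corson and Varghese [CV] classified the groups that are slender for locally compact domains.
- Keppeler, Möller and Varghese [KMV] proved continuity theorems for epimorphisms from locally compact groups, assuming that the torsion subgroups of the target are small.
- Bogopolski and Corson [BC] treated acylindrically hyperbolic targets.

### New results

The first theorem has no commutativity hypothesis and no cardinality hypothesis.

**Theorem A.** *Let H be residually finite. Let Γ ≤ H be finitely generated, and let $\overline\Gamma$ be its closure in the profinite completion Ĥ.*

1. *If Γ ≤ S(φ), then $\overline\Gamma$ ≤ S(φ).*
2. *If $\overline\Gamma$ ≤ H, then $\overline\Gamma$ = S(ψ) for some homomorphism ψ from a compact metrizable group to H.*

*Thus Γ lies in S(φ) for some φ if and only if $\overline\Gamma$ ≤ H.*

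**Corollary 1.** *Let H be residually finite.*

1. *Either S is locally finite or S contains an infinite procyclic group. In particular, S is locally finite if H is torsion or |H| < 𝔠.*
2. *Every homomorphism from a completely metrizable group to H has closed kernel if and only if H is torsion-free and contains no group ℤ_p of p-adic integers.*
3. *If H is ui, and H is torsion or |H| < 𝔠, then H is locally finite. Consequently, any infinite finitely generated residually finite group is a quotient of a nonprincipal ultraproduct, over some index set, if and only if a measurable cardinal exists.*

Part 1 improves "torsion" in [CCK] to "locally finite". Part 2 extends their cm-slenderness theorem for residually finite groups to all cardinalities, since a closed kernel is open when |H| < 𝔠. Part 3 extends their theorem on Grigorchuk's group to every infinite finitely generated residually finite group.

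For finitely generated images we obtain a complete answer to the continuity question. Write [A, ₙL] for [A, L, …, L] with n copies of L.

**Theorem B.** *Let H be finitely generated and residually finite.*

1. *If φ: G → H is surjective and G is topological, then S has finite exponent. Moreover [S, ₙL] = 1 for some n and some normal subgroup L of finite index in H.*
2. *Every epimorphism from a completely metrizable group onto the discrete group H is continuous if and only if H has no nontrivial finite normal subgroup. The same holds for locally compact Hausdorff domains.*

This applies, for example, to the lamplighter group (ℤ/2) ≀ ℤ, where the theorem of [CCK] does not exclude that S is the whole base group.

The last theorem weakens the residual hypothesis.

**Theorem C.** *Let |H| < 𝔠.*

1. *If H is residually (nilpotent-by-locally finite), then every finitely generated subgroup of S is virtually nilpotent.*
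2. *If H is residually (nilpotent-by-finite exponent), the following are equivalent: H is cm-slender; H is n-slender; H is torsion-free and does not contain ℚ.*

A group that is residually of finite exponent cannot contain ℚ. So part 2 contains the cm- and n-slenderness theorems of [CCK], and it also covers all residually nilpotent groups of size less than 𝔠.

The proofs use infinite nested systems of equations, an idea going back to Higman [Hi] and developed by Herfort and Hojka [HH]. Here the systems are indexed by trees. Theorem A combines them with a theorem of Nikolov and Segal. Theorems B and C use a system with random coefficients, and do not depend on the classification of finite simple groups.

**Notation.** We write [a,x] = a⁻¹x⁻¹ax. The lower central series is γ₁(L) = L, γ₂(L), …. For a group K other than ℍ, K^q denotes the subgroup generated abstractly by the q-th powers.

## 2. Nested equations

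**Lemma 2.** *If |H| < 𝔠, then S = φ(V) for some neighbourhood V.*

*Proof.* In the topological cases, [CC, Proposition 3.5] gives a neighbourhood V such that φ(U) = φ(V) for all neighbourhoods U ⊆ V. This proves the claim.

The earring case is also known, and the argument is short. If the chain φ(ℍ^s) does not stabilize, choose s₀ < s₁ < ⋯ and g_i ∈ ℍ^{s_i} with φ(g_i) ∉ φ(ℍ^{s_{i+1}}). The infinite products g₀^{ε₀}g₁^{ε₁}⋯, for ε ∈ {0,1}^ℕ, then have distinct images, as one sees at the first index where two sequences differ. This contradicts |H| < 𝔠. ∎

Define the *coefficient group* C to be φ(G) in the topological cases and S when G = ℍ. In every case S is normal in C.

Let T be a rooted tree in which each vertex v has finitely many children v1, …, vd, where d may depend on v. The root o has level 0. A *nested system* is a family of equations

$$x_v=b_v\,w_v(x_{v1},\dots,x_{vd})\qquad(v\in T),\tag{1}$$

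where b_v ∈ S and w_v is a finite product of terms c⁻¹x_{vi}^{±1}c with c ∈ C. In particular, w_v may be a product of powers, or of commutators [a, x_{vi}] with a ∈ C.

**Lemma 3.** *For every neighbourhood U, every nested system has a solution with all x_v ∈ φ(U). If |H| < 𝔠, it has a solution in S.*

*Proof.* The second assertion follows from the first and Lemma 2.

In the topological cases, lift the constants c arbitrarily to G. This gives continuous maps W_v with W_v(1,…,1) = 1. It suffices to find lifts β_v of the b_v and a solution in U of

$$y_v=\beta_vW_v(y_{v1},\dots,y_{vd}).\tag{2}$$

Since b_v ∈ S, it has a lift in every neighbourhood.

For any family (β_v) with only finitely many nontrivial terms, (2) has a *finite solution*: put y_v = 1 on all sufficiently deep levels and compute towards the root. Changing one β_v changes only the values at v and its ancestors, and changes them continuously.

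*Completely metrizable case.* Fix a complete compatible metric and δ > 0 such that U contains the closed δ-ball about 1. Enumerate the vertices as v₀, v₁, …, and start with all β_v = 1. At step k, replace β_{v_k} by a lift of b_{v_k} so close to 1 that each coordinate of the finite solution moves by less than 2^{−k−1}δ. Every coordinate converges to a point of U. By continuity, the limits satisfy (2).

*Locally compact case.* Each level of T is finite. So we can choose compact neighbourhoods U ⊇ U₀ ⊇ U₁ ⊇ ⋯ such that

$$U_{n+1}\,W_v(U_{n+1},\dots,U_{n+1})\subseteq U_n$$

for every v of level n. For such v choose a lift β_v ∈ U_{n+1}.

Replace the β_v beyond level n by 1. The resulting finite solution lies in the compact space ∏_v U_{level(v)} and satisfies the original equations (2) on all levels up to n. Each equation defines a closed set, so compactness gives a solution of all of them.

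*Earring case.* Let U = ℍ^s. For v of level n, lift b_v and the constants in w_v to ℍ^{s+n}. This is possible because they all lie in S.

Starting from any variable y_v, substitute the lifted equations into one another indefinitely. The result is a countable, linearly ordered concatenation of lifted constants and their inverses, to which each level contributes finitely many factors. Each letter therefore occurs finitely often, so the concatenation defines an element y_v ∈ ℍ^s. These elements satisfy the lifted equations by construction. ∎

The next lemma is the result of [CCK] quoted in the introduction. We include a proof for completeness.

**Lemma 4.** *If |H| < 𝔠 and ⋂_k H^k = 1, then every abelian subgroup of S has finite exponent.*

*Proof.* Suppose A ≤ S is abelian of infinite exponent. We choose a_n ∈ A and k_n ≥ 1 recursively. Put q_n = k₀⋯k_{n−1}, with q₀ = 1. Choose a_n with a_n^{q_n} ≠ 1, and then k_n with a_n^{q_n} ∉ H^{k_n}.

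For each ε ∈ {0,1}^ℕ, Lemma 3 solves the system x_n = a_n^{ε_n}x_{n+1}^{k_n}. Since the a_i commute,

$$x_0\equiv\prod_{i\le n}a_i^{\varepsilon_iq_i}\pmod{H^{k_n}}.$$

Two sequences that first differ at n therefore give different values of x₀. This contradicts |H| < 𝔠. ∎

We will use one standard example several times. For a compact metrizable group K, taking limits along a fixed nonprincipal ultrafilter defines a homomorphism

$$\lambda_K:K^{\mathbb N}\to K.$$

It maps every neighbourhood onto K, so S(λ_K) = K.

## 3. Proof of Theorem A and Corollary 1

We use two published theorems.

- **Nikolov–Segal [NS].** If K is a topologically finitely generated profinite group and q ≥ 1, then the abstract subgroup K^q is open.
- **Zelmanov [Z].** Every torsion profinite group is locally finite.

*Proof of Theorem A.* Put K = $\overline\Gamma$. This is a topologically finitely generated profinite group, so it is compact and metrizable. For part 2, take ψ = λ_K.

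For part 1, suppose Γ ≤ S, and fix z ∈ K and a neighbourhood U. Since Γ is dense in K and K^q is open, we have K = ΓK^q for every q.

We build a tree with labels z_v ∈ K, starting with z_o = z. If v has level n, write

$$z_v=b_v\,z_{v1}^{(n+1)!}\cdots z_{vd}^{(n+1)!}\qquad\text{with } b_v\in\Gamma,\ z_{vi}\in K.$$

This defines the children of v and their labels. By Lemma 3, the same equations

$$x_v=b_v\,x_{v1}^{(n+1)!}\cdots x_{vd}^{(n+1)!}$$

have a solution in φ(U) ⊆ H.

Let π: Ĥ → Q be a continuous homomorphism to a finite group, and take n ≥ |Q|. For every v of level n we have π(x_v) = π(b_v) = π(z_v). The two families satisfy the same equations, so induction towards the root gives π(x_o) = π(z).

Since π was arbitrary, z = x_o ∈ φ(U). Since U was arbitrary, z ∈ S. ∎

*Proof of Corollary 1.*

(1) Suppose Γ ≤ S is finitely generated and infinite. Then $\overline\Gamma$ is a profinite group that is not locally finite. By Zelmanov's theorem it contains an element g of infinite order. The closure of ⟨g⟩ is an infinite procyclic group, and it lies in S by Theorem A. This group is not torsion and has cardinality 𝔠.

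(2) If ker φ is not closed, choose 1 ≠ g ∈ S. By Theorem A, H contains the closure of ⟨g⟩. Every nontrivial procyclic group contains ℤ/p or ℤ_p for some prime p. Conversely, if H contains K = ℤ/p or K = ℤ_p, then λ_K has a kernel that is not closed.

(3) Let H be a quotient of a nonprincipal ultraproduct of groups G_n. The product ∏G_n of discrete groups is completely metrizable, and each of its neighbourhoods maps onto H. Thus S = H, and (1) applies. In particular, an infinite finitely generated residually finite group is not ui. By [CCK, Corollary 24], a countable group that is not ui is a quotient of a nonprincipal ultraproduct if and only if a measurable cardinal exists. ∎

## 4. A random system of commutator equations

The following theorem is the main step towards Theorems B and C.

**Theorem 5.** *Let |H| < 𝔠. Let 𝓛 be a nonempty family of normal subgroups of H, closed under finite intersections, such that*

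$$\bigcap_{L\in\mathcal L}\ \bigcap_{m\ge1}\gamma_m(L)=1.$$

*Let Γ ≤ C be such that Γ ∩ L is finitely generated for every L ∈ 𝓛, and put M = Γ ∩ S. Then there are L ∈ 𝓛, n ≥ 1, and a finite-index subgroup Z of M, normal in Γ, such that*

$$[Z,{}_n\,\Gamma\cap L]=1.$$

Note that M is normal in Γ.

Without commutativity, a change deep in a nested system may cancel before it reaches the root. We prevent this by using many independent copies of each variable.

All random elements below take finitely many values. Let Z ≤ M be normal in Γ. A random element X of M is *k-spread modulo Z* if it lies in any given union of at most k cosets of Z with probability at most 1/2.

For a finite set F = {a₁, …, a_r} ⊆ Γ with r ≥ 1, define a word in 4r² variables:

$$w_F\big((x_{il})\big)=\prod_{i=1}^{r}\ \prod_{l=1}^{4r}[a_i,x_{il}].$$

**Lemma 6.** *Let Z ≤ Z′ ≤ M be normal in Γ, with*

$$Z'=\{u\in M:[u,a]\in Z\text{ for all }a\in F\}.$$

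*Suppose X is (16rk)^r-spread modulo Z′. Let the X_{il} be copies of X and let B be a random element of M, all mutually independent. Then B·w_F((X_{il})) is k-spread modulo Z.*

*Proof.* Put K = 16rk. For x, y ∈ M, we have [a_i,x] ≡ [a_i,y] modulo Z exactly when xy⁻¹ commutes with a_i modulo Z. Hence the r cosets [a_i,x]Z together determine the coset xZ′.

We claim that some index i satisfies

$$\Pr\big([a_i,X]Z\in A\big)\le 1-\frac1{2r}\quad\text{for all }A\subseteq M/Z\text{ with }|A|\le K.\tag{3}$$

Otherwise choose a set A_i violating (3) for each i. With probability greater than 1/2, we have [a_i,X]Z ∈ A_i for all i simultaneously. This confines X to at most K^r cosets of Z′, contrary to the hypothesis.

Fix such an i. Call a coset of Z *light* if [a_i,X] lies in it with probability at most 1/K. Fewer than K cosets are not light. So by (3), each of the independent random cosets

$$Y_l=[a_i,X_{il}]Z\qquad(1\le l\le 4r)$$

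is light with probability at least 1/(2r). The probability that none of them is light is at most (1 − 1/(2r))^{4r} ≤ e^{−2} < 1/4.

Let P be the image of B·w_F((X_{il})) in M/Z, and let A ⊆ M/Z have at most k elements. Fix l and condition on all the random elements except X_{il}. Then P = pY_l q with p and q fixed. So the probability that Y_l is light and P ∈ A is at most k/K. Summing over l gives

$$\Pr(P\in A)\le\frac14+4r\cdot\frac kK=\frac12.\qquad∎$$

*Proof of Theorem 5.* Suppose the conclusion fails.

**Step 1: iterated centralizers.** Given L₀, L₁, … ∈ 𝓛, define

$$Z_0=1,\qquad Z_{j+1}=\{u\in M:[u,a]\in Z_j\text{ for all }a\in\Gamma\cap L_j\}.$$

These form an increasing sequence of normal subgroups of Γ. The subgroup Z_j depends only on L₀, …, L_{j−1}. In the definition of Z_{j+1}, it suffices to let a range over a generating set of Γ ∩ L_j.

For j ≥ 1 and L = L₀ ∩ ⋯ ∩ L_{j−1}, we have [Z_j, ⱼΓ∩L] = 1. Since the conclusion fails, M/Z_j is infinite for every j ≥ 1, and hence also for j = 0. This holds however the L_i are chosen.

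**Step 2: the system.** We will choose subgroups L_j ∈ 𝓛, nonempty finite generating sets F_j of Γ ∩ L_j, and nonempty finite sets B_j ⊆ M. Put r_j = |F_j|.

These data define a tree in which each vertex v of level j has 4r_j² children, and a nested system

$$x_v=b_v\,w_{F_j}\big((x_u)_{u\text{ a child of }v}\big).\tag{4}$$

The coefficients b_v are independent, and b_v is uniform in B_j when v has level j. The probability space Ω = ∏_v B_{level(v)} is compact.

We make the choices in stages t = 1, 2, …. Stage t begins at a level n_t, where n₁ = 0. Suppose the data have been chosen for all j < n = n_t. Define

$$k_0=t,\qquad k_{j+1}=(16r_jk_j)^{r_j}\quad(j<n).$$

By Step 1, we can choose B_n to consist of 2k_n elements that are distinct modulo Z_n. A uniform element of B_n is then k_n-spread modulo Z_n.

Truncate the system by setting x_v = b_v on level n, and compute towards the root using (4). Call the resulting root value X_t. On each level, the computed values are independent and identically distributed, and they are independent of the coefficients nearer the root. By Lemma 6 and downward induction, the values on level j are k_j-spread modulo Z_j. In particular,

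$$\Pr(X_t\in A)\le\tfrac12\quad\text{whenever }|A|\le t.\tag{5}$$

The random element X_t takes finitely many values. By the hypotheses on 𝓛, there are L ∈ 𝓛 and m ≥ 1 such that these values are distinct modulo N_t = γ_m(L). We complete stage t by setting

$$L_j=L\ \ (n\le j<n+m),\qquad B_j=\{1\}\ \ (n<j<n+m),\qquad n_{t+1}=n+m,$$

and choosing the corresponding generating sets F_j.

**Step 3: a solution determines all the truncations.** Fix ω ∈ Ω, and let (x_v) be any solution in H of the full system (4). One exists by Lemma 3. Fix t, and let n, m and L be as in stage t.

For n ≤ j < n+m we have F_j ⊆ L. So w_{F_j} takes all its values in L, and it maps tuples from γ_i(L) into γ_{i+1}(L). Working from level n+m−1 back to level n, we obtain x_v ≡ b_v modulo γ_m(L) for every v of level n. Therefore

$$x_o\equiv X_t(\omega)\pmod{N_t}.$$

The values of X_t are distinct modulo N_t. So the single element x_o ∈ H determines the whole sequence Ξ(ω) = (X_t(ω))_{t≥1}. It follows that |Ξ(Ω)| ≤ |H| < 𝔠.

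**Step 4: the contradiction.** Each X_t depends on finitely many coordinates. So Ξ is a continuous map from Ω to a countable product of finite discrete sets. Its image is a compact metrizable space of size less than 𝔠, and is therefore countable.

The fibres of Ξ are closed, hence measurable. By countable additivity, some finite number t of them have total probability greater than 1/2. On their union, X_t takes at most t values. This contradicts (5). ∎

## 5. Proof of Theorem B

(1) Here C = H. Apply Theorem 5 with Γ = H and with 𝓛 the family of normal subgroups of finite index. We obtain L ∈ 𝓛 and a finite-index subgroup Z of S, normal in H, with [Z, ₙL] = 1.

Replace L by its intersection with the kernel of the action of H on the finite group S/Z. Then [S,L] ≤ Z, so [S, ₙ₊₁L] = 1.

In particular S ∩ L is nilpotent. Its centre has finite exponent by Lemma 4. A nilpotent group whose centre has finite exponent itself has finite exponent [R, §5.2]. Since S/(S ∩ L) is finite, S has finite exponent.

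(2) Suppose φ is a discontinuous epimorphism. Then S ≠ 1 by Lemma 2. By (1), the series S, [S,L], [S,L,L], … has a last nontrivial term, and L centralizes that term. A nontrivial element of it has finite order and finitely many conjugates in H. By Dietzmann's lemma [R, §14.5], its normal closure is finite.

Conversely, let K be a nontrivial finite normal subgroup of H. Form K^ℕ ⋊ H, where H is discrete and acts by conjugation in every coordinate. This group is locally compact and Polish. The map

$$(k,h)\longmapsto\lambda_K(k)\,h$$

is an epimorphism onto H. The image of every neighbourhood contains K, so the map is discontinuous. ∎

**Remark.** The group S in part 1 can be infinite. Let H be the group of upper triangular 3×3 matrices over 𝔽₂[t,t⁻¹] with diagonal (1,tⁱ,1), i ∈ ℤ. It is finitely generated and linear, hence residually finite. The upper right corner gives a central subgroup A, which is an 𝔽₂-space of countably infinite dimension. Choose a linear surjection f: 𝔽₂^ℕ → A that kills the finitely supported vectors. Then the epimorphism H × 𝔽₂^ℕ → H given by (h,v) ↦ hf(v) has S = A.

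## 6. Proof of Theorem C

**Part 1.** Let 𝓛 consist of the normal subgroups of H with locally finite quotient. By the residual hypothesis, 𝓛 satisfies the conditions of Theorem 5.

Let Γ ≤ S be finitely generated. Each Γ ∩ L has finite index in Γ and so is finitely generated. Theorem 5 gives L ∈ 𝓛 and a finite-index subgroup Z ≤ Γ with [Z, ₙΓ∩L] = 1. Then Z ∩ L is nilpotent and has finite index in Γ. ∎

Together with Lemma 4, this gives a second proof that S is locally finite when H is residually finite and |H| < 𝔠. That proof uses neither [NS] nor [Z].

**Part 2, necessity.** This direction is standard. Suppose H contains K = ℤ/p or K = ℚ. Give K the discrete topology, and choose a linear map K^ℕ → K that kills the finitely supported vectors and sends (1,1,…) to 1. It kills no neighbourhood, so H is not cm-slender. Composing it with the exponent-sum map ℍ → ℤ^ℕ → K^ℕ shows that H is not n-slender.

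**Part 2, sufficiency.** Assume H is torsion-free and does not contain ℚ. By Lemma 2 it suffices to prove S = 1. Suppose S ≠ 1, and put

$$D=\bigcap_kH^k,\qquad E=S\cap D.$$

*Step 1: E is nontrivial and locally nilpotent.* Lemma 4, applied to the composite G → H/D, shows that SD/D is torsion. Since S is nontrivial and torsion-free, E ≠ 1.

Let 𝓛 consist of the normal subgroups of H whose quotient has finite exponent. It satisfies the conditions of Theorem 5, and all its members contain D. So if Γ ≤ E is finitely generated, then Γ ∩ L = Γ for every L ∈ 𝓛.

Theorem 5 now shows that, for some n, the n-th term of the upper central series of Γ has finite index. By Baer's theorem [R, §14.5], γ_{n+1}(Γ) is finite, and hence trivial.

We use two standard facts about a torsion-free locally nilpotent group E [LR, Chapter 2]. First, roots in E are unique. Second, if P ≤ E is nilpotent, then its isolator

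$$\sqrt P=\{g\in E: g^k\in P\text{ for some }k\ge1\}$$

is a nilpotent subgroup.

*Step 2: a nilpotent subgroup containing many solutions.* Fix 1 ≠ a ∈ E. For each ε ∈ {0,1}^ℕ, use Lemma 3 to choose a solution in S of

$$x_n(\varepsilon)=a^{\varepsilon_n}\,x_{n+1}(\varepsilon)^{(n+1)!}\qquad(n\ge0).\tag{6}$$

Fix k. Since a ∈ H^k, equation (6) gives x_n(ε) ∈ H^k for n ≥ k, and then for all n by downward induction. So all the x_n(ε) lie in E.

Since |H| < 𝔠, there is an infinite set 𝓔 of sequences ε with a common value x₀(ε) = x₀. Let I be the subgroup generated by a and all x_n(ε) with ε ∈ 𝓔. By (6) and induction on n, I lies in the isolator of ⟨a,x₀⟩. So I is nilpotent.

*Step 3: I is abelian.* Write A = I/[I,I] additively. By (6), for every k the group A/kA is generated by the image of a.

Suppose I has class m ≥ 2. The m-fold commutator induces a multilinear map A × ⋯ × A → γ_m(I) whose values generate γ_m(I). Modulo γ_m(I)^k, this map factors through A/kA in each variable. It then vanishes, because [a,a,…,a] = 1.

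Thus γ_m(I) is a nontrivial torsion-free divisible abelian group. It therefore contains ℚ, which is impossible. So I is abelian.

*Step 4: I contains ℚ.* Given k ≥ 1, choose distinct ε, ε′ ∈ 𝓔 that agree in their first k places. Let n ≥ k be the first index where they differ, say ε_n = 1 and ε′_n = 0. Starting from the common value x₀, uniqueness of roots gives x_n(ε) = x_n(ε′). By (6),

$$a=\big(x_{n+1}(\varepsilon')\,x_{n+1}(\varepsilon)^{-1}\big)^{(n+1)!}.$$

Hence a has a k-th root in the torsion-free abelian group I for every k. These roots generate a copy of ℚ, a contradiction. ∎

**Remark.** The residual hypothesis in part 2 is strictly weaker than that of [CCK], even for countable torsion-free groups without ℚ. Let P be a countable free abelian group mapping onto ℚ. Put H = ℤ[ℚ] ⋊ P, where ℤ[ℚ] is the group ring, with augmentation ideal J. Then H is torsion-free and does not contain ℚ.

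We have γ_{m+1}(H) = J^m. The embedding of ℤ[ℚ] in ℚ[[T]] given by q ↦ e^{qT} shows that ⋂J^m = 0, so H is residually nilpotent. However, P^k maps onto ℚ for every k, so every H^k contains J.

## 7. Countably compact domains, and an open question

In [CCK], the slenderness theorem is also stated for locally countably compact Hausdorff domains. We have excluded these domains because the statement is false for them.

**Proposition 7.** *Every nontrivial group H receives a homomorphism with non-open kernel from a countably compact Hausdorff group.*

*Proof.* If H contains ℤ/p, use λ_{ℤ/p}. Otherwise H contains ℤ. The free abelian group of rank 𝔠 admits a countably compact Hausdorff group topology. This was proved by Tkachenko [T] under the continuum hypothesis, and recently by Fraga and Rodrigues [FR, Theorem 1.1] in ZFC. A surjection from this group onto ℤ cannot have open kernel, since an infinite discrete space is not countably compact. ∎

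The argument in [CCK] intersects a decreasing sequence of continuous images of countably compact sets. These images need not be closed, so their intersection can be empty. The completely metrizable, locally compact and earring cases are unaffected. None of our other results uses Proposition 7.

One question is left open here. If H is residually finite and |H| < 𝔠, must S have finite exponent? Theorem B gives a positive answer when G is topological and φ(G) is finitely generated.

## References

[BC] O. Bogopolski and S. M. Corson, *Abstract homomorphisms from some topological groups to acylindrically hyperbolic groups*, arXiv:1907.10166.

[C] S. M. Corson, *Automatic continuity of ℵ₁-free groups*, arXiv:1808.00272.

[CaC] J. W. Cannon and G. R. Conner, *The combinatorial structure of the Hawaiian earring group*, Topology Appl. 106 (2000), 225–271.

[CC] G. R. Conner and S. M. Corson, *A note on automatic continuity*, Proc. Amer. Math. Soc. 147 (2019), 1255–1268.

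[CCK] G. R. Conner, S. M. Corson and C. Kent, *Homomorphisms from topological groups to inverse limits*, arXiv:2607.01411.

[CV] S. M. Corson and O. Varghese, *A Nunke type classification in the locally compact setting*, arXiv:1912.11867.

[FR] J. Trianon Fraga and V. de Oliveira Rodrigues, *The Wallace problem and countably compact torsion-free Abelian groups in ZFC*, arXiv:2608.17317.

[HH] W. Herfort and W. Hojka, *Cotorsion and wild homology*, Israel J. Math. 221 (2017), 275–290.

[Hi] G. Higman, *Unrestricted free products, and varieties of topological groups*, J. London Math. Soc. 27 (1952), 73–81.

[KMV] D. Keppeler, P. Möller and O. Varghese, *Automatic continuity for groups whose torsion subgroups are small*, arXiv:2106.12547.

[LR] J. C. Lennox and D. J. S. Robinson, *The Theory of Infinite Soluble Groups*, Oxford University Press, 2004.

[NS] N. Nikolov and D. Segal, *Powers in finite groups*, Groups Geom. Dyn. 5 (2011), 501–507.

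[R] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[T] M. G. Tkachenko, *Countably compact and pseudocompact topologies on free abelian groups*, Soviet Math. (Iz. VUZ) 34 (1990), 79–86.

[Z] E. I. Zelmanov, *On periodic compact groups*, Israel J. Math. 77 (1992), 83–95.
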